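\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Continuation of CR maps of positive codimension]{Continuation of CR maps of positive codimension into compact real-analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pinchuk, a local equivalence between real-analytic strictly pseudoconvex hypersurfaces continues along every path if the target is compact and not spherical. For maps into a space of higher dimension, continuation has been known only for real-algebraic targets.

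We prove continuation for compact real-analytic strictly pseudoconvex targets in every codimension, provided the target contains no spherical piece of the dimension of the source. The continued map is holomorphic on the pseudoconvex side, H\"older continuous up to the source, and holomorphic across a dense open part of it. In particular, a local map between the boundaries of two such domains extends to a proper holomorphic map if the first domain is simply connected. The assumption on the target cannot be dropped, even for a nonspherical source. The proof combines reflection identities with subanalytic geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^n$, $n\ge2$, and $M'\subset\C^N$ be real-analytic strictly pseudoconvex hypersurfaces, with $M'$ compact. By a \emph{germ from $M$ to $M'$} we mean a germ $f$ of a holomorphic map at a point of $M$ such that $f(M)\subset M'$. Poincar\'e and Alexander showed that a nonconstant germ between spheres of equal dimension is an automorphism of the ball. Pinchuk \cite{Pi} proved that if $N=n$ and $M'$ is not spherical, then every germ continues along every path in $M$; see also \cite{VEK}. These proofs rely on Chern--Moser theory, which is not available for maps into a space of higher dimension.

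For $N>n$, continuation is known when $M'$ is a sphere, see \cite[Theorem~10.2]{PSS} and Mir--Zaitsev \cite{MZ}. Shafikov and Verma \cite{SV} proved continuation along CR curves when $M'$ is real-algebraic. In both cases the Segre varieties of the target are globally defined. For a real-analytic target they exist only near $M'$, and the continued map may leave the region where they make sense. The survey \cite[\S10]{PSS} records that no result was available in this case.

\medskip
\noindent{\bf Open Problem.} Does a germ from $M$ to $M'$ continue along all paths in $M$ when $N>n$ and $M'$ is merely real-analytic?
\medskip

The counterpart of Pinchuk's hypothesis is as follows.

\begin{definition}
We call $M'$ \emph{$n$-nonspherical} if every germ from the unit sphere of $\C^n$ to $M'$ is constant.
\end{definition}

For $N=n$ this says that $M'$ is nowhere spherical. Our main result gives an extension to a one-sided neighborhood that does not depend on the germ. For a neighborhood $U$ of a point of $M$, we write $U^+$ for its part on the pseudoconvex side.

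\begin{theorem}\label{main}
Let $M'$ be $n$-nonspherical. Then every $p\in M$ has a neighborhood $U$ such that every germ from $M$ to $M'$ at a point of $M\cap U$ extends holomorphically to $U^+$. The extension
\begin{enumerate}
\item[(i)] is locally H\"older continuous on $U^+\cup(M\cap U)$, with exponent and constants independent of the germ;
\item[(ii)] sends $M\cap U$ into $M'$, and extends holomorphically across a dense open subset of $M\cap U$.
\end{enumerate}
\end{theorem}

The global consequences are these.

\begin{theorem}\label{global}
Let $M'$ be $n$-nonspherical, and let $f$ be a germ from $M$ to $M'$.
\begin{enumerate}
\item[(i)] The germ $f$ continues along every path in $M$ as a H\"older continuous CR map into $M'$.
\item[(ii)] Suppose that $M=\partial D$ and $M'=\partial D'$ for bounded strictly pseudoconvex domains, that $D$ is simply connected, and that $f$ is nonconstant. Then $f$ extends to a proper holomorphic map $D\to D'$, H\"older continuous on $\overline D$.
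\end{enumerate}
\end{theorem}

\begin{remark}
Both theorems apply to germs of CR maps of class $C^{N-n+1}$, since these are analytic on a dense open set by Huang \cite{Hu}. For $N=n$ the reflection principle makes the continuation holomorphic across every point of $M$, and we recover Pinchuk's theorem. For $N>n$ we prove this only on a dense open set. We do not know whether the remaining set can be nonempty.
\end{remark}

Without the hypothesis on $M'$, the answer to the Problem is negative. In contrast to the case $N=n$, it does not help to assume that the source is nonspherical.

\begin{example}
Consider the domains
\begin{gather*}
D=\{\im w>|z|^2+|z|^4+|w|^2\}\subset\C^2,\\
D'=\{|X_1|^2+|X_2|^2+|X_3|^2<\sin\log|X_4|,\ \ 1<|X_4|<e^\pi\}\subset\C^4 .
\end{gather*}
The second is the domain of Burns and Shnider \cite{BS}; its boundary is compact, real-analytic and spherical. The first is strictly convex and circular about $(0,i/2)$. It is not an ellipsoid, so it is not biholomorphic to the ball, and its simply connected boundary is not spherical. Since $|w^{-i}|=e^{\arg w}$, the map
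\[
f=(zw^{-1/2},\,z^2w^{-1/2},\,w^{1/2},\,w^{-i})
\]
sends $\partial D\setminus\{0\}$ into $\partial D'$. But $f(0,it)$ spirals in a compact subset of $D'$ as $t\searrow0$. So $f$ is neither proper nor continuous at $0$.
\end{example}

\begin{remark}
The hypothesis is generic, by a count like that in \cite{Fo86}. A nonconstant germ from the sphere is an immersion by the Hopf lemma, and its $K$-jet depends on $O(K^n)$ parameters. Vanishing of a defining function to order $K$ on its image imposes $\binom{K+2n-1}{K}$ independent conditions. For large $K$, the $K$-jets of defining functions that admit such a germ therefore form a semialgebraic set of codimension $>2N$. By Sard's theorem, almost every small perturbation of a defining function of $M'$ by a polynomial of degree $K$ gives an $n$-nonspherical hypersurface.
\end{remark}

Our setup resembles that in the work of Kossovskiy and Zaitsev \cite{KZ1,KZ2}. They place $M$ in the bundle of $1$-jets of complex hypersurfaces and differentiate only along the \emph{regularizing vector fields}, which act there as derivatives in the fibre. An identity on $M$ then becomes a finite system with CR coefficients, and the system extends to jets away from $M$. They apply this to the $2$-jets of Segre varieties, to detect analyticity and sphericity. We differentiate the reflection identity of a map, and find that all germs solve systems from one subanalytic family. It follows that maps which tend to a constant can become singular only near an algebraic hypersurface of bounded degree, and we show that this hypersurface misses the pseudoconvex side (Proposition~\ref{degen}). Theorem~\ref{main} then follows by iteration over all scales.

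Several ingredients are borrowed. Completing the reflection identities by their conjugate kernel, as in Lemma~\ref{refl}, goes back to Forstneri\v c \cite{Fo89} and Huang \cite{Hu}. Iteration along Segre varieties is standard \cite{BER}, and is used for maps into spheres in \cite{MZ}. Scaling is Pinchuk's method, and limits of analytic sets are used in the reflection principle by Diederich and Pinchuk \cite{DP}. Step~3 below plays the role that the theorems on poles in \cite{CS,Ch} play for spheres.

\section{Regularizing vector fields and the associated systems}

\subsection{The jet bundle}
Fix coordinates $Z=(z,w)\in\C^{n-1}\times\C$ near $p=0$ in which $M$ is strictly convex. Let $\rho(Z,\bar Z)$ be a defining function, negative on the pseudoconvex side, with $\rho_w\neq0$. Put
\[
\M=\{(Z,W):\rho(Z,\overline W)=0\},\qquad Q_W=\{Z:(Z,W)\in\M\}.
\]
The set $\M$ is symmetric. It is a complex manifold on which $Z$ and $\overline W$ are holomorphic, and its diagonal $M$ is maximally totally real. By Levi nondegeneracy, $Z$ and $\xi_k=-\rho_{z_k}/\rho_w$, $1\le k\le n-1$, are coordinates on $\M$. They identify $\M$ with an open subset of the $1$-jet bundle. The fields $L_k=\partial/\partial\xi_k$ restrict on $M$ to the basic regularizing $(0,1)$ vector fields of \cite{KZ2}. Locally, a holomorphic function on $\M$ is annihilated by all $L_k$ exactly when it depends on $Z$ alone.

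Cover $M'$ by finitely many small balls $B'$. On each, choose a strictly plurisubharmonic defining function whose complexification $\rho'(X,\overline Y)$ is defined near $\overline{B'}\times\overline{B'}$ and has $\rho'_X\ne0$. Calabi's diastasis $\rho'(X,\overline X)-2\re\rho'(X,\overline Y)+\rho'(Y,\overline Y)$ is comparable to $|X-Y|^2$ if the balls are small. So for $X,Y\in B'$,
\begin{equation}\label{sep}
\rho'(X,\overline X)=\rho'(X,\overline Y)=\rho'(Y,\overline Y)=0\quad\Longrightarrow\quad X=Y .
\end{equation}

Germs $F$ at $Z_0$ and $G$ at $W_0$, with values in $B'$, are called \emph{paired} if $\rho'(F(Z),\overline{G(W)})=0$ on $\M$ near $(Z_0,W_0)\in\M$. This relation is symmetric. It persists under analytic continuation in $\M$ as long as the values stay in $B'$. A germ from $M$ to $M'$ is paired with itself.

\begin{lemma}\label{refl}
Let $f$ be a germ from $M$ to $M'$ at $q$, with values in $B'$. There are a set $\mathfrak a$ of $r$ multi-indices of length $<N$, and meromorphic vector functions $v_1,\dots,v_{N-r}$ near $q$, with the following properties on $\M$ near $(q,q)$.
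\begin{enumerate}
\item[(i)] The covectors $e_\alpha=L^\alpha\big[\rho'_X(f(Z),\overline{f(W)})\big]$, $\alpha\in\mathfrak a$, have an $r\times r$ minor $\delta(Z,W)\not\equiv0$. The basis of their common kernel given by Cramer's rule for this minor is $v_1(Z),\dots,v_{N-r}(Z)$.
\item[(ii)] $X=f(Z)$ solves the $N$ equations
\begin{equation}\label{sys}
L^\alpha\big[\rho'(X,\overline{f(W)})\big]=0\ \ (\alpha\in\mathfrak a),\qquad
\rho'_{\overline Y}(X,\overline{f(W)})\cdot\overline{v_i(W)}=0,
\end{equation}
and their Jacobian $J(Z,W)$ in $X$ at this solution is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_l$ be the generic rank of $\{e_\alpha:|\alpha|\le l\}$. Since $r_0=1$, we have $r_l=r_{l+1}=:r$ for some $l<N$. Choose $r$ generically independent $e_\alpha$ with $|\alpha|\le l$, and a nonzero minor $\delta$. Let $v_i$ be the basis of their kernel that has the identity matrix in the components not used by $\delta$. Then $e_\alpha\cdot v_i=0$ for all $|\alpha|\le l+1$. Applying $L_k$ gives $e_\alpha\cdot L_kv_i=0$ for $\alpha\in\mathfrak a$. The normalized components of $L_kv_i$ vanish, so $L_kv_i=0$. This proves (i).

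The first group in \eqref{sys} holds because $L_kf(Z)=0$. The second is the conjugate of $e_0\cdot v_i=0$, with $Z$ and $W$ exchanged. Take a point of the diagonal with $\delta\ne0$. The differentials of the first group have common kernel $\operatorname{span}\{v_i\}$. On this span the differentials of the second group are given by the positive definite form $\rho'_{X\overline Y}$. Hence $J\ne0$ at that point.
\end{proof}

If $f$ is defined on a small ball about $q$, these identities hold for all pairs in the ball that are connected to the diagonal, because Segre varieties meet the ball in connected sets.

\subsection{Definable families}
We call a set \emph{definable} if it is globally subanalytic, that is, definable in $\mathbb R_{\rm an}$. A \emph{definable family} is the family of fibres of such a set, with possibly unbounded parameters. We use the following facts \cite{vdDM}.
\begin{enumerate}
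\item[(D1)] The members of a definable family have a bounded number of connected components. By Wirtinger's formula, members that are complex analytic of pure dimension $m$ therefore have volume at most $CR^{2m}$ in balls of radius $R$.
\item[(D2)] The Hausdorff limits of the members of a bounded definable family of compact sets form a definable family \cite{LS}.
\item[(D3)] Consider continuous maps on a ball whose graphs lie in members of a definable family, these members having the same dimension as the ball. Such maps belong to one definable family. This follows from cell decomposition, since over an open cell the map must coincide with one of finitely many disjoint graphs.
\item[(D4)] A definable function tending to $0$ as $s\searrow0$ is $O(s^\alpha)$ for some $\alpha>0$.
\end{enumerate}
We also use theorems of Bishop and Stoll, see \cite{Chi}.
\begin{enumerate}
\item[(B1)] A sequence of pure $m$-dimensional analytic sets with locally uniformly bounded volumes has a subsequence that converges, locally in the Hausdorff sense, to a pure $m$-dimensional analytic set or to the empty set.
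\item[(B2)] Suppose that a pure $m$-dimensional analytic subset of the complement of a hyperplane in $\C^n$ has volume at most $CR^{2m}$ in all balls of radius $R$. Then its closure is algebraic, of degree bounded in terms of $C$.
\end{enumerate}
By (D1), statement (B1) applies to each pure-dimensional part of a sequence of analytic sets from a definable family.

\subsection{Scaling and a system without unknown coefficients}
Put $\rho_\infty=-\im w+|z|^2$, $\bD=\{\rho_\infty<0\}$ and $\bH=\partial\bD$. The Segre varieties of $\bH$ are the hyperplanes $Q_{(a,b)}=\{w=\bar b+2iz\cdot\bar a\}$.

A \emph{scaling sequence} is a sequence of polynomial automorphisms $A_j$ of degree $\le2$ with two properties. First, $A_j$ sends any given compact set into our coordinate neighborhood for large $j$. Second, positive multiples $\rho_j$ of $\rho\circ A_j$ converge to $\rho_\infty$ locally uniformly as functions of $(Z,\overline W)$. We write $M_j$ and $\M_j$ for the pull-backs of $M$ and $\M$.

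Let $B$ be a ball centered on $\bH$. After an affine automorphism of $\bD$, its center is $0$. For $Z$ outside the hyperplane $H=\{z_1=0\}$, let $\sigma(Z)$ be the point where $Q_Z$ meets the $z_1$-axis, which lies in $Q_0$. Thus
\[
\sigma(Z)=(t,0,\dots,0),\qquad \bar t=w/(2iz_1).
\]
The level sets of $\sigma$ are hyperplanes through the center of $B$.

\begin{lemma}\label{chain}
There is a definable family of holomorphic maps $\E(Z,X^1,X^2)\in\C^{2N}$, where $\overline{X^1},X^2\in B'$, that depends only on the chart of $M$ and on $M'$ and has the following property.

Let $f_j:B\to B'$ be holomorphic with $f_j(M_j\cap B)\subset M'$. Then there are a ball $\beta\subset B\setminus H$ centered on $\bH$, antiholomorphic maps $\sigma_j\to\sigma$, and members $\E_j$ of the family, such that for large $j$ the map
\[
\varphi_j=(\overline{f_j\circ\sigma_j},\,f_j)
\]
satisfies $\E_j(Z,\varphi_j(Z))=0$ on $\beta$, with Jacobian in $(X^1,X^2)$ not identically zero. Both $\sigma_j$ and $\E_j$ are defined for $Z$ in any given compact subset of $\C^n\setminus H$ when $j$ is large.
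\end{lemma}

\begin{proof}
Choose a small $\beta$ about a point $Z_*=(\varepsilon,0,\dots,0,i\varepsilon^2)$, so that $\beta$ and $\sigma(\beta)$ are close to $0$. Apply Lemma~\ref{refl} to $f_j$. Consider chains $(W,Z_1,Z_2)$ whose consecutive pairs lie in $\M_j$. Both projections from the space of chains to $\M_j$ are submersions. So we can choose chains tending to $(0,\sigma(Z_*),Z_*)$ for which
\[
\delta(W,Z_1),\quad \delta(Z_1,W),\quad J(Z_1,W),\quad J(Z_2,Z_1)
\]
are all nonzero. Let $\gamma_j$ be the curve in $Q_W$ through $Z_1$ on which $z_2,\dots,z_{n-1}$ are constant. Let $\sigma_j(Z)$ be the point of $\gamma_j\cap Q_Z$ near $\sigma(Z)$.

Write $Z'=\sigma_j(Z)$. The first $N$ components of $\E_j$ are the conjugate of \eqref{sys} at the pair $(Z',W)$, with $X=\overline{X^1}$. The last $N$ components come from \eqref{sys} at the pair $(Z,Z')$, with $X=X^2$. Their coefficients are polynomial in the derivatives of $f_j$ at $Z'$ and in $v_i(Z')$, and we eliminate these quantities as follows.

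Differentiate \eqref{sys} along the fields $\partial/\partial Z_k$ of the coordinates $(Z,\xi)$. This expresses the derivatives of $f_j$ at $Z'$ of order $\le N$ through $f_j(Z')$, $Z'$ and finite jets of $f_j$ and $v_i$ at $W$, with powers of $J(Z',W)$ as denominators. By Lemma~\ref{refl}(i), $v_i(Z')$ is expressed through the same data, with denominator $\delta(Z',W)$. Substitute these expressions, replace $f_j(Z')$ by $\overline{X^1}$, and clear denominators.

The resulting system is holomorphic in $(Z,X^1,X^2)$. Its Jacobian matrix is block triangular, and is invertible at $Z=Z_2$. The system is built from fixed analytic functions on compact sets, by algebraic operations and the implicit definition of $\sigma_j$. Its parameters are $A_j$, $W$, $\gamma_j$, the jets at $W$, the domain, and a choice from finite lists of $B'$, $\mathfrak a$ and $\delta$. So it belongs to a fixed definable family.
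\end{proof}

\section{Sequences of maps tending to a constant}

Let $f_j$ be holomorphic on a ball $B$, and let $\Omega$ be a domain meeting $B$. We say that $f_j\to p'$ \emph{on $\Omega$} if there are holomorphic maps, defined on domains exhausting $\Omega$, that agree with $f_j$ on a fixed ball in $B\cap\Omega$ and tend to $p'$ locally uniformly. We denote them again by $f_j$.

\begin{proposition}\label{degen}
There is an integer $d$, depending only on the chart of $M$ and on $M'$, with the following property. Let $(A_j)$ be a scaling sequence and $B$ a ball centered on $\bH$. Let $f_j$ be holomorphic on $B$, send $M_j\cap B$ into $M'$, and tend uniformly to a constant $p'$.

Then there is a polynomial $P$ of degree $\le d$ \emph{without zeros in $\bD$} such that, along a subsequence, $f_j\to p'$ on $\{P\neq0\}$. On each compact subset of $\{P\ne0\}$, the extended maps send $M_j$ into $M'$ for large $j$.
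\end{proposition}

\begin{proof}
Translate so that $p'=0\in B'$. We pass to subsequences without further mention.

\smallskip
\noindent{\it Step 1: continuation off an algebraic hypersurface.}
Take $\E_j$ and $\varphi_j$ from Lemma~\ref{chain}. Let $Y_j$ be the union of those irreducible components of $\{\E_j=0\}$ on which the Jacobian is not identically zero. It has pure dimension $n$ and contains the graph of $\varphi_j$. Let $\Sigma_j\subset Y_j$ be the zero set of the Jacobian. By (B1), over $\C^n\setminus H$ these sets converge to analytic sets $Y$, of pure dimension $n$, and $\Sigma$, of dimension $\le n-1$.

Since $\varphi_j\to0$ on $\beta$, the set $(\C^n\setminus H)\times\{0\}$ is a component of $Y$. Let $Y^*$ be the union of the other components, and put
\[
S_0=\{Z\notin H:(Z,0)\in\Sigma\cup Y^*\}.
\]
This is an analytic set of dimension $\le n-1$. By (D2), its intersections with the sets $\{|Z|<R,\ |z_1|>1/R\}$ belong to a definable family that depends neither on $R$ nor on the sequence. (To apply (D2), first divide $Z$ by $R$.) By (D1) and (B2), $S_0\cup H$ lies in an algebraic hypersurface $S$ of degree at most a constant $d$. In particular, $d$ does not depend on the radius of $B$.

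Let $\Omega\Subset\C^n\setminus S$ be a domain. For small $\varepsilon$ and large $j$, the set $Y_j\cap(\Omega\times\{|X|<\varepsilon\})$ is a finite unbranched covering of $\Omega$, and it tends to $\Omega\times\{0\}$. Fix a small ball $\beta_1\Subset\beta\setminus S$ centered on $\bH$. If $\Omega\supset\beta_1$, it follows that for large $j$ the map $f_j$ continues from $\beta_1$ along all paths in $\Omega$, and that all its branches tend to $0$.

\smallskip
\noindent{\it Step 2: the continuation is single-valued.}
By Zariski's theorem \cite{HL}, the map $\pi_1(\ell\setminus S)\to\pi_1(\C^n\setminus S)$ is onto for a generic line $\ell$. Every line close to a complex tangent line at the center of $\beta_1$ lies in a Segre variety $Q_W$ with $W$ near that center. So we can choose $Z_0,W_0$ near the center, with $Z_0\in Q_{W_0}$, together with generic lines in $Q_{W_0}$ through $Z_0$ and in $Q_{Z_0}$ through $W_0$.

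Let $g$ be a loop in $\C^n\setminus S$ based in $\beta_1$, and let $f_j^g$ be the branch on $\beta_1$ obtained along $g$. We can represent $g$ by a loop in either line. For large $j$, we can then perturb these loops into the Segre varieties of a pair in $\M_j$ close to $(Z_0,W_0)$.

Start from the pairing of $f_j$ with itself. Moving $Z$ around the first loop with $W$ fixed shows that $f_j^g$ is paired with $f_j$. Moving $W$ around the second loop then shows that $f_j^g$ is paired with itself. Restricting to the diagonal and using \eqref{sep}, we get $f_j^g=f_j$ on $M_j\cap\beta_1$, hence on $\beta_1$.

A smoothly bounded $\Omega$ has finitely generated fundamental group. Therefore $f_j\to0$ on $\C^n\setminus S$. The set of pairs $(Z,W)$ with $Z\in Q_W$ and $Z,W\notin S$ is connected. Hence
\begin{equation}\label{pair}
\rho'(f_j(Z),\overline{f_j(W)})=0
\end{equation}
for large $j$, whenever $(Z,W)\in\M_j$ and $Z,W$ lie in a given compact subset of $\C^n\setminus S$.

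\smallskip
\noindent{\it Step 3: components of $S$ that meet $\bD$.}
Let $S'$ be such an irreducible component. We show that the maps $f_j$ extend, and tend to $0$, in a neighborhood of some point of $S'$.

\smallskip
(a) \emph{Crossing points.} If $S'\subset\overline\bD$, then $1/(w+i)$ is bounded on $S'$. Then $w$ is constant and $z$ is bounded on $S'$, which is impossible. So $\rho_\infty$ takes both signs on the connected manifold $\operatorname{Reg}S'$, and it changes sign across some real hypersurface $\Gamma\subset S'\cap\bH$.

At a generic point of $\Gamma$, the function $\rho_\infty|_{S'}$ vanishes to odd order. If this order were at least $3$, then $S'$ would be tangent to $\bH$ with vanishing Levi form on $TS'$, which is impossible. So we may assume that $S'$ is transversal to $\bH$ along $\Gamma$. No open piece of $\Gamma$ lies in a nowhere dense complex analytic subset of $S'$, so we may discard such subsets freely.

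Near a point of $\Gamma$, choose holomorphic coordinates $Z=(x,y)$, where $x=(x_1,x'')\in\C^{n-1}$, such that $S=\{y=0\}$ and $\partial\rho_\infty/\partial x_1\ne0$.

\smallskip
(b) \emph{Equations near $\Gamma$.} Apply Lemma~\ref{chain} again, on a small ball about a point $q'\in\bH\setminus S$. The new map $\sigma$ is undefined, or takes values in $S$, only on finitely many hyperplanes through $q'$. None of them is $S'$, so we may assume that our point of $\Gamma$ lies on none of them.

Near that point, the maps $f_j\circ\sigma_j$ are defined for large $j$. By Step~1 and (D3), they belong to a definable family. The identity $\E_j(Z,\varphi_j(Z))=0$ persists by analytic continuation. Substitute $X^1=\overline{f_j\circ\sigma_j}$ in its last $N$ components, and form the union of components as in Step~1.

We obtain new analytic sets $Y_j$ of pure dimension $n$, in the variables $(x,y,X)$ with $X\in B'$, from a definable family. They contain the graphs of $f_j$ over compact subsets of $\{y\ne0\}$. Let $Y$ be their limit. It contains $\{X=0\}$.

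\smallskip
(c) \emph{A finite projection.} Since $\dim Y=n$, the slice $Y\cap\{x=x_0\}$ has dimension one at $(x_0,0,0)$ for generic $x_0\in\Gamma$. Choose a linear function $\tau=y+\lambda(X)$ that has an isolated zero there on this slice. Near that point, $(x,\tau)$ makes $Y$, and $Y_j$ for large $j$, a finite branched covering of a polydisc. By (D1) the degrees are bounded. By (B1), the branch loci of the $Y_j$ converge to an analytic set of dimension $\le n-1$.

Move $x_0$ slightly in $\Gamma$, so that near $(x_0,0)$ this limit lies in $\{\tau=0\}$, and near $(x_0,0,0)$
\[
Y\cap\{\tau=0\}=\{y=0,\ X=0\}.
\]
Then there is a small polydisc $\Delta$ about $x_0$ with the following properties, for each small $r$ and all large $j$. The part of $Y_j$ near $X=0$ is a finite branched covering of $\Delta\times\{|\tau|<r\}$. On it $|y|+|X|\le\kappa(r)$, where $\kappa(r)\to0$ as $r\to0$. It is unbranched over $\Delta\times\omega$, where $\omega=\{|\tau-r/2|<r/4\}$.

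We call its holomorphic sections over $\Delta\times\omega$ \emph{sheets}. Since $f_j\to0$ off $\{y=0\}$, one sheet $A_0$ is part of the graph of $f_j$.

Take a much smaller polydisc $\Delta_1=\Delta_1'\times\Delta_1''$ about $x_0$, and then fix $r$ small relative to $\Delta_1$. Let $Y_j'$ be the irreducible component of the covering over $\Delta_1\times\{|\tau|<r\}$ that contains the part of $A_0$ over $\Delta_1$. Call a sheet \emph{relevant} if its part over $\Delta_1$ lies in $Y_j'$.

\smallskip
(d) \emph{All relevant sheets are paired.} Call points $(Z,X)$ and $(Z',X')$ \emph{incident} if $(Z,Z')\in\M_j$. For a relevant sheet $A$, let $I(A)$ be the set of incident pairs $(T,T')\in Y_j'\times A$ with $x''(T')\in\Delta_1''$.

The incidence equation is a small perturbation of $\rho_\infty(x,0;\bar x',0)=0$. By Rouch\'e's theorem, it determines $\overline{x_1(T')}$ uniquely and holomorphically from $T$, $\overline{x''(T')}$ and $\overline{\tau(T')}$. So $I(A)$ is isomorphic to the product of $Y_j'$ with a polydisc, and is irreducible. We claim that
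\begin{equation}\label{sheets}
\rho'(X(T),\overline{X(T')})=0\quad\text{on } I(A).
\end{equation}

For $A=A_0$, this holds by \eqref{pair} on the open subset where $T\in A_0$, hence everywhere. For general $A$, take a pair in $I(A)$ with $T\in A_0$, $x(T)=x_0$ and $x''(T')=x_0''$. Since $r$ is small, $x(T')\in\Delta_1$. Hence $(T',T)\in I(A_0)$, and the same is true for all nearby pairs. By symmetry, \eqref{sheets} holds on an open subset of $I(A)$, hence everywhere.

\smallskip
(e) \emph{$Y_j'$ is a graph.} Let $A_\infty$ be a limit of relevant sheets, restricted to $\Delta_1\times\omega$. Each point of $Y_j'$ is incident to a point of $A_0$, and $X\to0$ on $A_0$. So \eqref{sheets} gives $\rho'(X,0)=0$ on $A_\infty$.

The points of $A_\infty$ with $Z\in\bH$ form a nonempty real hypersurface, because $\partial\rho_\infty/\partial x_1\ne0$ and $y$ is small. They are limits of points incident to themselves, so $\rho'(X,\overline X)=0$ there. By \eqref{sep}, $X=0$ on this hypersurface, hence on $A_\infty$.

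Thus $X\to0$ on all relevant sheets. Vitali's theorem, applied to the symmetric functions of the covering, shows that $X\to0$ locally uniformly on $Y_j'$. Hence $\tau-y\to0$. So for large $j$, the projection to $Z$ makes a part of $Y_j'$ a finite branched covering of the fixed neighborhood $\frac12\Delta_1\times\{|y|<0.9\,r\}$ of $(x_0,0)$.

Let $Z\in M_j$ be a point of this neighborhood with $|y-r/2|<r/8$. All points above $Z$ lie on relevant sheets, and are incident to each other and to themselves. By \eqref{sheets} and \eqref{sep}, they coincide. These points $Z$ fill a real hypersurface, so the covering has degree one. It is therefore the graph of a holomorphic extension of $f_j$, and these extensions tend to $0$.

\smallskip
\noindent{\it Step 4: conclusion.}
Carry out Step~3 for each component of $S$ that meets $\bD$. Let $\Omega$ be the set of points near which the $f_j$ extend from $\C^n\setminus S$, for large $j$, and tend to $0$. The local extensions agree on overlaps, so $f_j\to0$ on $\Omega$.

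By Hartogs' theorem and the maximum principle, $\Omega$ is pseudoconvex. Its complement is a closed subset of $S$. By Hartogs' theorem on singular sets, it is therefore a union of irreducible components of $S$. By Step~3, none of these meets $\bD$. Let $P$ be a reduced defining polynomial of this union, with $P=1$ if it is empty. The last assertion follows from \eqref{pair} by analytic continuation.
\end{proof}

\section{Continuation along the source}

From now on $M'$ is $n$-nonspherical. Since $\bH$ is spherical, Montel's theorem gives the following.
\begin{enumerate}
\item[(N)] Let $(A_j)$ be a scaling sequence, and let $f_j$ be uniformly bounded holomorphic maps on a ball centered on $\bH$ that send $M_j$ into $M'$. Then a subsequence tends locally uniformly to a constant.
\end{enumerate}

We use the usual scaling charts. For $q\in M$ near $0$, choose a polynomial automorphism $\Phi_q$ of degree $\le2$, depending analytically on $q$, such that $\Phi_q(0)=q$ and $\rho\circ\Phi_q$ is a positive multiple of
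\[
-\im w+|z|^2+O(|z|^3+|z||w|+|w|^2).
\]
Each point $\zeta$ near $0$ on the pseudoconvex side is uniquely of the form $\Phi_q(0,is^2)$ with $s=s(\zeta)>0$, and $s^2$ is comparable to $\operatorname{dist}(\zeta,M)$. Put
\[
A_\zeta(z,w)=\Phi_q(sz,s^2w),\qquad M_\zeta=A_\zeta^{-1}(M).
\]
Let $e=(0,i)$, and let $\beta_e\Subset\bD$ be the ball of radius $1/4$ about $e$. We keep $\zeta$ in a small compact neighborhood of $0$.

If $s(\zeta_j)\to0$, then $(A_{\zeta_j})$ is a scaling sequence. If moreover $\zeta_j'\in A_{\zeta_j}(\beta_e)$, then a subsequence of $A_{\zeta_j}^{-1}\circ A_{\zeta'_j}$ tends to an affine automorphism of $\bD$. This follows from $\Phi_q^{-1}\circ\Phi_{q'}=\mathrm{id}+O(|q-q'|)$ by comparing coefficients.

Let $d$ be as in Proposition~\ref{degen}. There is $c\in(0,1/4)$ such that every nonzero polynomial of degree $\le d$ has no zeros on some closed ball of radius $2c$ centered on $\bH\cap\{|Z|\le1/2\}$. Otherwise a limit of normalized polynomials would vanish on an open piece of $\bH$.

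\begin{definition}
A holomorphic germ $g$ at $\zeta$ is \emph{good} if there is $a\in M_\zeta$, $|a|\le1$, such that $g\circ A_\zeta$ continues along the segment from $e$ to $a$ to a holomorphic map on the ball of radius $c$ about $a$, which sends $M_\zeta$ into $M'$ and has oscillation at most $1$.
\end{definition}

\begin{lemma}\label{step}
There are $s_0,\alpha,C>0$ such that every good germ at a point $\zeta$ with $s(\zeta)<s_0$ extends holomorphically to $A_\zeta(\beta_e)$. All germs of the extension are good, and its oscillation is at most $Cs(\zeta)^\alpha$.
\end{lemma}

\begin{proof}
Let $g_j$ be good germs at points $\zeta_j$ with $s(\zeta_j)\to0$, and let $a_j\to a\in\bH$ be the corresponding centers. Let $f_j$ be the continuation of $g_j\circ A_{\zeta_j}$ to the ball about $a_j$. By (N), a subsequence tends to a constant $p'$ on the ball of radius $c/2$ about $a$.

By Proposition~\ref{degen}, $f_j\to p'$ on a set $\{P\ne0\}\supset\bD$. The segment from $e$ to $a$ lies in $\bD$ except for its endpoint. So the extended maps agree with $g_j\circ A_{\zeta_j}$ near $e$. Thus $g_j$ extends to $A_{\zeta_j}(\beta_e)$ for large $j$, with oscillation tending to $0$.

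Now let $\zeta_j'\in A_{\zeta_j}(\beta_e)$. We may assume that $T_j=A_{\zeta_j}^{-1}\circ A_{\zeta_j'}$ tends to an affine automorphism $T$ of $\bD$. The polynomial $P\circ T$ has degree $\le d$. It has no zeros in $\bD$, nor on some closed ball of radius $2c$ about a point $a'\in\bH$ with $|a'|\le1/2$. On the union of these two sets, $f_j\circ T_j\to p'$, and $M_{\zeta_j'}$ is sent into $M'$. Taking centers on $M_{\zeta'_j}$ that tend to $a'$, we see that the germ at $\zeta_j'$ is good for large $j$.

Since the sequences were arbitrary, there is $s_0$ for which the extension exists, has only good germs, and has oscillation at most $1$.

Suppose that the power bound fails. Then there are good germs whose extensions have oscillation greater than $j\,s_j^{1/j}$, where $s_j=s(\zeta_j)$. This forces $s_j\to0$, so we are in the situation above. By Lemma~\ref{chain} and (D3), the restrictions of the $f_j$ to a fixed ball $\beta$ centered on $\bH$ belong to a definable family.

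Consider the members of this family that are holomorphic on $\beta$, stay within distance $1$ of $p'$, and send $M_\zeta\cap\beta$ into $M'$ for some $\zeta$ with $s(\zeta)=s$. Let $\mu(s)$ be the supremum of their oscillations on $\frac12\beta$, with $\mu(s)=0$ if there are none. The function $\mu$ is definable, and it tends to $0$ by (N). By (D4), $\mu(s)=O(s^{\alpha_1})$ for some $\alpha_1>0$.

The maps $f_j$ are uniformly bounded on a fixed domain that contains $\frac12\beta$ and $\overline{\beta_e}$. By the two-constants theorem, their oscillation on $\beta_e$ is $O(s_j^{\alpha_2})$ for some $\alpha_2>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U$ be a small ball about $p$, so that $U^+$ is convex and $s<s_0$ on $U^+$. Let $f$ be a germ from $M$ to $M'$ at $q\in M\cap U$. If $\zeta\in U^+$ is close enough to $q$, then $f\circ A_\zeta$ is holomorphic with small oscillation on $\{|Z|<2\}$. So the germ of $f$ at $\zeta$ is good.

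On a compact path in $U^+$ the function $s$ is bounded below. By Lemma~\ref{step}, $f$ therefore continues along every path in $U^+$ through good germs. By the monodromy theorem, it extends holomorphically to $U^+$.

The oscillation bound and the Cauchy estimates give
\[
|df(\zeta)|\le C's(\zeta)^{\alpha-2}\le C''\operatorname{dist}(\zeta,M)^{\alpha/2-1},
\]
with constants independent of $f$. The Hardy--Littlewood lemma gives (i).

Let $\zeta\in U^+$ be close to a given point of $M\cap U$. The segment and the ball in the definition of a good germ at $\zeta$ are mapped by $A_\zeta$ to within distance $O(s(\zeta))$ of $\zeta$. Apart from its endpoint, the image of the segment lies in $U^+$. So $f$ extends holomorphically across a point of $M$ near $\zeta$, and sends $M$ into $M'$ near that point. Such points form a dense open set, and by continuity $f(M\cap U)\subset M'$. This proves (ii).
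\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
(i) Divide the path into finitely many arcs, each contained in a neighborhood $U_k$ given by Theorem~\ref{main}. Suppose that $f$ has been continued to $U_k^+$. Arbitrarily near the end of the $k$-th arc there are points of $M$ across which it extends holomorphically. Apply Theorem~\ref{main} in $U_{k+1}$ to the germ at such a point. The new extension agrees with the old one near the end of the arc, by the identity theorem.

(ii) By the same argument, $f$ continues along all paths in a thin inner collar of $\partial D$. The envelope of holomorphy of this collar is $D$. By Kerner's theorem \cite{Ke}, used in this way in \cite{NS}, a holomorphic function on the universal cover of a domain in $\C^n$ extends to the universal cover of its envelope of holomorphy. As $D$ is simply connected, all branches of $f$ are restrictions of one holomorphic map $F:D\to\C^N$. By Theorem~\ref{main}, $F$ is H\"older continuous on $\overline D$ and $F(\partial D)\subset\partial D'$.

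Near a point of $\partial D$, the function $\rho'\circ F$ is plurisubharmonic and vanishes on $\partial D$. The maximum principle on small attached discs shows that it is nonpositive. It is then negative, since $\rho'$ is strictly plurisubharmonic and $F$ is nonconstant. So $F$ sends a collar into $D'$. Since $D'$ is Stein, the Hartogs theorem for maps into Stein manifolds gives $F(D)\subset D'$. Hence $F:D\to D'$ is proper.
\end{proof}

\end{document}
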